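\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Regenerative CLT rates via a renewal equation]
{Berry-Esseen estimates for regenerative processes via a renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guo and Peterson that the central
limit theorem (CLT) for a regenerative process holds with rate
$n^{-\delta/2}$ under moment assumptions of order $2+\delta$,
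$\delta\in(0,1]$. The error in the Gaussian approximation of the
characteristic function solves a scalar renewal equation, and two elementary
bounds for this equation replace the local limit theory used previously. The
same argument shows that $1+\delta/2$ moments of the time between
regenerations are enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_n\}_{n\ge0}$ be a real-valued process with $X_0=0$ and increments
$\xi_n=X_n-X_{n-1}$, and let $0=\tau_0<\tau_1<\tau_2<\cdots$ be
integer-valued random times. We say that the process is \emph{regenerative},
with \emph{regeneration times} $\tau_k$, if for every $m\ge1$ the shifted pair
\[
 \left(\{X_{\tau_m+n}-X_{\tau_m}\}_{n\ge0},\
 \{\tau_{m+k}-\tau_m\}_{k\ge1}\right)
\]
is independent of
$\mathcal G_m=\sigma(\tau_1,\dots,\tau_m,X_1,\dots,X_{\tau_m})$ and has a law
$\bP$ that does not depend on $m$. The original law is denoted by $\P$, and
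$\E,\bE$ are the two expectations. Under $\bP$ the blocks of the path between
consecutive regeneration times are i.i.d., while under $\P$ the first block
may have a different law. Familiar examples are sums of i.i.d.\ random
variables, additive functionals of recurrent Markov chains, and projections of
ballistic random walks in i.i.d.\ random environments under the annealed law.

We always assume that the constants
\[
 \bar\tau=\bE[\tau_1],\qquad
 \mu=\frac{\bE[X_{\tau_1}]}{\bar\tau},\qquad
 \sigma^2=\frac{\bE[(X_{\tau_1}-\mu\tau_1)^2]}{\bar\tau}
\]
are finite and that $\sigma>0$. Then $(X_n-n\mu)/(\sigma\sqrt n)$ converges in
law to the standard normal distribution $\Phi$; see for instance \cite{Ja}.
Our subject is the following quantitative form of this CLT.

\begin{thm}[Guo and Peterson {\cite[Theorem 1.1]{GP}}]\label{th:GP}
Let $\delta\in(0,1]$, and suppose that
\[
 \bE[\tau_1^{2+\delta}],\qquad
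 \bE\Big[\Big(\sum_{j=1}^{\tau_1}|\xi_j|\Big)^{2+\delta}\Big],\qquad
 \E[\tau_1^\delta],\qquad \E[|X_{\tau_1}|^\delta]
\]
are all finite. Then for some $C<\infty$ and all $n\ge1$,
\begin{equation}\label{BE}
 \sup_{x\in\R}\left|\P\left(\frac{X_n-n\mu}{\sigma\sqrt n}\le x\right)
 -\Phi(x)\right|\le \frac{C}{n^{\delta/2}}.
\end{equation}
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{th:GP}.
At no extra cost the proof works under weaker hypotheses. To state them, put
\[
 W_n=\frac{X_n-n\mu}{\sigma}
 \qquad\text{and}\qquad
 R=\max\Big\{\sqrt{\tau_1},\ \max_{0\le j\le\tau_1}|W_j|\Big\},
\]
so that $R$ is the size of a block in the diffusive scale.

\begin{thm}\label{th:main}
Let $\delta\in(0,1]$. The bound \eqref{BE} holds whenever
\begin{equation}\label{moments}
 \bE[R^{2+\delta}]<\infty
 \qquad\text{and}\qquad
 \E\big[\tau_1^{\delta/2}+|W_{\tau_1}|^\delta\big]<\infty .
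\end{equation}
\end{thm}

Theorem \ref{th:main} contains Theorem \ref{th:GP}, because $\tau_1\ge1$ and
\[
 \sigma\max_{j\le\tau_1}|W_j|\le\sum_{j=1}^{\tau_1}|\xi_j|+|\mu|\tau_1,
 \qquad
 \sigma^\delta|W_{\tau_1}|^\delta\le|X_{\tau_1}|^\delta+|\mu|^\delta\tau_1^\delta .
\]

The case $\delta=1$ of Theorem \ref{th:GP} goes back to Bolthausen \cite{Bo},
who stated it for Markov chains. Both \cite{Bo} and \cite{GP} decompose the
process according to the number of regenerations up to time $n$. They apply a
non-uniform semi-local limit theorem to the two-dimensional random walk
$(X_{\tau_k},\tau_k)$ and then sum the resulting approximations over $k$. The
semi-local theorem and the summation take up most of the proof in \cite{GP},
and neither is needed here.

The work closest to ours in method is that of Gou\"ezel \cite{Go}, who
obtained the rate $n^{-\delta/2}$ for H\"older observables on Young towers
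whose return times have tails $O(n^{-\beta})$, $\beta>2$. Building on the
operator renewal theory of Sarig \cite{Sa}, he expresses the characteristic
function through a perturbed renewal sequence, and finds the asymptotics of
that sequence by means of Wiener's lemma in suitable Banach algebras. The idea
of using a perturbed renewal equation is thus not new. Our simplification is
that we never find the asymptotics of the renewal sequence. We insert the
Gaussian characteristic function into the equation and bound the effect of the
error, which requires only the triangle inequality and one contraction
estimate. In particular we use no renewal theorem, no aperiodicity of
$\tau_1$, and no non-degeneracy of the covariance matrix of
$(X_{\tau_1},\tau_1)$. The only result quoted in the proof is Esseen's
smoothing inequality.

\subsection{Outline of the paper}

Section \ref{sec:Markov} illustrates the hypotheses \eqref{moments} for Markov
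chains and is not used afterwards. The proof of Theorem \ref{th:main} occupies
Sections \ref{sec:renewal} and \ref{sec:proof}. In Section \ref{sec:renewal}
we prove two bounds for solutions of a renewal equation. In Section
\ref{sec:proof} we apply each of them once to obtain
\[
 \big|\bE[e^{itW_n}]-e^{-nt^2/2}\big|
 \le C|t|^\delta\min\Big\{1,\frac1{nt^2}\Big\}
 \qquad\text{for small }t\neq0,
\]
and deduce the theorem. Section \ref{sec:disc} discusses the constant in
\eqref{BE} and two remaining questions.

The letter $C$ stands for a finite constant, independent of $n$, $t$ and $x$,
whose value may vary between occurrences. We write $\bE[V;A]$ for
$\bE[V\mathbf 1_A]$. Note that $W$ is regenerative with the same regeneration
times as $X$, and that
\begin{equation}\label{normal}
 \bE[W_{\tau_1}]=0,\qquad \bE[W_{\tau_1}^2]=\bE[\tau_1]>0 .
\end{equation}

\section{Application to Markov chains}\label{sec:Markov}

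Consider an irreducible, positive recurrent Markov chain $\{\zeta_n\}_{n\ge0}$
on a countable set, with stationary distribution $\pi$, and write $\P_\nu$ for
its law when $\zeta_0\sim\nu$. Fix a state $o$ and a real function $h$. Then
$X_n=\sum_{j=1}^n h(\zeta_j)$ is regenerative, the $\tau_k$ being the
successive positive times at which the chain visits $o$, and $\bP=\P_o$. For a
stationary start, the second condition in \eqref{moments} follows from the
first.

\begin{cor}\label{cor:Markov}
If $\E_o[R^{2+\delta}]<\infty$ for some $\delta\in(0,1]$, then \eqref{BE}
holds under $\P_\nu$ for every initial law $\nu$ with
$\sup_y\nu(y)/\pi(y)<\infty$.
\end{cor}

\begin{proof}
It is enough to check the second condition in \eqref{moments} for $\nu=\pi$.
By the cycle formula $\pi(y)=\pi(o)\sum_{j\ge0}\P_o(\zeta_j=y,\ j<\tau_1)$ and
the Markov property at time $j$,
\begin{align*}
 \E_\pi\big[\tau_1^{\delta/2}+|W_{\tau_1}|^\delta\big]
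 &=\pi(o)\,\E_o\Big[\sum_{j=0}^{\tau_1-1}
   \big((\tau_1-j)^{\delta/2}+|W_{\tau_1}-W_j|^\delta\big)\Big]\\
 &\le 3\,\E_o[R^{2+\delta}].\qedhere
\end{align*}
\end{proof}

\begin{rem}
Suppose that $h$ has finite support and $\sum_y\pi(y)h(y)=0$, so that $\mu=0$.
The number of visits to a given state before time $\tau_1$ has geometric
tails, and hence $\max_{j\le\tau_1}|W_j|$ has all moments. Corollary
\ref{cor:Markov} then gives the rate $n^{-1/2}$ as soon as
$\E_o[\tau_1^{3/2}]<\infty$, whereas Theorem \ref{th:GP} asks for a third
moment.
\end{rem}

\section{A stability bound for a renewal equation}\label{sec:renewal}

For complex sequences indexed by $n\ge0$ we write
$(u*v)_n=\sum_{k=0}^n u_kv_{n-k}$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for
the usual norms. Given $t\in\R$, define the sequence $a=a(t)$ by
\[
 a_k=\bE\big[e^{itW_{\tau_1}};\,\tau_1=k\big],\qquad k\ge0 .
\]
Since the blocks are i.i.d.\ under $\bP$, the convolution powers of $a$ are
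\begin{equation}\label{powers}
 (a^{*j})_m=\bE\big[e^{itW_{\tau_j}};\,\tau_j=m\big],\qquad j,m\ge0 .
\end{equation}
In particular $\|a^{*j}\|_1\le1$.

\begin{prop}\label{pr:stab}
There are constants $\e\in(0,1]$ and $C<\infty$ with the following property.
If $0<|t|\le\e$ and the sequences $u,f$ satisfy $u=a*u+f$, then
\begin{itemize}
\item[(a)] $\|u\|_\infty\le\|f\|_1$;
\item[(b)] $\|u\|_\infty\le Ct^{-2}\|f\|_\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Iterating the equation gives, for every $j\ge1$,
\begin{equation}\label{iterate}
 u=a^{*j}*u+\sum_{\ell=0}^{j-1}a^{*\ell}*f .
\end{equation}

\noindent{\bf (a)}
Take $j=n+1$. Then $(a^{*j}*u)_n=0$, because $\tau_j>n$. For each $m$ the
events $\{\tau_\ell=m\}$, $\ell\ge0$, are disjoint, so \eqref{powers} gives
\[
 |u_n|\le\sum_{m=0}^n\sum_{\ell=0}^n\bP(\tau_\ell=m)\,|f_{n-m}|\le\|f\|_1 .
\]

\noindent{\bf (b)}
By \eqref{normal}, $W_{\tau_1}$ takes both signs with positive probability.
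We can therefore choose integers $p,q\ge1$, possibly equal, with
\[
 \bP(\tau_1=p,\ W_{\tau_1}>0)>0
 \qquad\text{and}\qquad
 \bP(\tau_1=q,\ W_{\tau_1}<0)>0 .
\]
We claim that convolution with $b=\frac12(a^{*p}+a^{*q})$ is a strict
contraction. By \eqref{powers},
$b_m=\hat\lambda_m(t):=\int e^{ity}\lambda_m(dy)$, where
\[
 \lambda_m=\tfrac12\,\bP(W_{\tau_p}\in\cdot\,,\ \tau_p=m)
          +\tfrac12\,\bP(W_{\tau_q}\in\cdot\,,\ \tau_q=m),
 \qquad \sum_m\lambda_m(\R)=1 .
\]
The process can reach time $pq$ through $q$ blocks of length $p$ with positive
increments, and also through $p$ blocks of length $q$ with negative
increments. Hence $\lambda=\lambda_{pq}$ gives positive mass to both
$(0,\infty)$ and $(-\infty,0)$. Now
\begin{equation}\label{symm}
 \lambda(\R)^2-|\hat\lambda(t)|^2
 =\iint\big(1-\cos(t(y-y'))\big)\,\lambda(dy)\lambda(dy').
\end{equation}
By Fatou's lemma, the right side divided by $t^2$ has lower limit at least
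$\frac12\iint(y-y')^2\lambda(dy)\lambda(dy')>0$ as $t\to0$. So there are
$c_0>0$ and $\e\in(0,1]$ such that \eqref{symm} is at least $2c_0t^2$ for
$|t|\le\e$. Since $\lambda(\R)+|\hat\lambda(t)|\le2$, we get
$|b_{pq}|\le\lambda_{pq}(\R)-c_0t^2$. Using $|b_m|\le\lambda_m(\R)$ for all
other $m$, we obtain the claim in the form
\[
 \|b\|_1\le1-c_0t^2,\qquad |t|\le\e .
\]

Finally, average the identities \eqref{iterate} for $j=p$ and $j=q$. The
finite quantity $s_n=\max_{m\le n}|u_m|$ then satisfies
\[
 s_n\le(1-c_0t^2)s_n+\frac{p+q}2\,\|f\|_\infty
\]
for every $n$, which proves (b) with $C=(p+q)/(2c_0)$.
\end{proof}

\section{Proof of the rates of convergence}\label{sec:proof}

As in \cite{GP}, we treat the law $\bP$ first and then restore the initial
block.

\subsection{Proof of Theorem \ref{th:main} under
\texorpdfstring{$\bP$}{the law after a regeneration}}

\begin{prop}\label{pr:bP}
If $B:=\bE[R^{2+\delta}]<\infty$ for some $\delta\in(0,1]$, then
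\[
 \sup_{x\in\R}\big|\bP(W_n\le x\sqrt n)-\Phi(x)\big|\le Cn^{-\delta/2}
 \qquad\text{for all }n\ge1 .
\]
\end{prop}

In this subsection we abbreviate $\tau=\tau_1$. Fix $t$ with $0<|t|\le\e$,
where $\e$ comes from Proposition \ref{pr:stab}, and set
\[
 \rho=e^{-t^2/2},\qquad Z_n=e^{itW_n}-\rho^n,\qquad d_n=\bE[Z_n].
\]
Thus $d_n=d_n(t)$ is the error that we want to estimate. For $1\le k\le n$,
regeneration at time $\tau$ gives
\begin{align*}
 \bE[Z_n;\,\tau=k]
 &=a_k\,(d_{n-k}+\rho^{n-k})-\rho^n\,\bP(\tau=k)\\
 &=a_kd_{n-k}+\rho^{n-k}\,\bE[Z_\tau;\,\tau=k].
\end{align*}
Summing over $k$ and adding $\bE[Z_n;\,\tau>n]$, we arrive at the renewal
equation
\begin{equation}\label{renewal}
 d=a*d+f,\qquad\text{where }
 f_n=\bE\big[\rho^{\,n-(n\wedge\tau)}Z_{n\wedge\tau}\big].
\end{equation}
The term $f$ involves a single block, and the moment assumption enters through
the following estimate.

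\begin{lem}\label{lem:f}
We have $\|f\|_1\le C|t|^\delta$ and $\sup_n n|f_n|\le C|t|^\delta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{pr:bP}]
By \eqref{renewal}, Proposition \ref{pr:stab}(a) and Lemma \ref{lem:f},
\begin{equation}\label{bound1}
 \|d\|_\infty\le C|t|^\delta .
\end{equation}
To gain decay in $n$ we use the standard device of multiplying the renewal
equation by $n=(n-k)+k$:
\[
 nd_n=\sum_{k=1}^n a_k\,(n-k)d_{n-k}
      +\Big(\sum_{k=1}^n ka_kd_{n-k}+nf_n\Big).
\]
So the sequence $\{nd_n\}$ solves a renewal equation with the same kernel $a$.
Since $\sum_k k|a_k|\le\bar\tau$, the term in parentheses is bounded by
$\bar\tau\|d\|_\infty+\sup_n n|f_n|\le C|t|^\delta$. Proposition
\ref{pr:stab}(b) now yields
\begin{equation}\label{bound2}
 n|d_n|\le C|t|^{\delta-2}\qquad\text{for all }n .
\end{equation}

Esseen's smoothing inequality (\cite{Es}; see \cite[Chapter V, \S1]{Pe})
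states that there is an absolute constant $C_0$ such that, for every
distribution function $F$ with characteristic function $\varphi$ and every
$T>0$,
\[
 \sup_{x}|F(x)-\Phi(x)|
 \le C_0\int_{-T}^T\frac{|\varphi(s)-e^{-s^2/2}|}{|s|}\,ds+\frac{C_0}{T}.
\]
We apply it to the law of $W_n/\sqrt n$ under $\bP$, with $T=\e\sqrt n$. Then
$\varphi(s)-e^{-s^2/2}=d_n(s/\sqrt n)$, and \eqref{bound1} and \eqref{bound2}
give
\[
 \sup_x\big|\bP(W_n\le x\sqrt n)-\Phi(x)\big|
 \le\frac{C}{n^{\delta/2}}\int_0^\infty s^{\delta-1}\min\{1,s^{-2}\}\,ds
   +\frac{C_0}{\e\sqrt n}.
\]
As $0<\delta\le1$, the integral is finite and $n^{-1/2}\le n^{-\delta/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:f}]
For $y\in\R$ and $z\ge0$, Taylor's formula gives
\begin{align*}
 |e^{iy}-1|&\le2|y|^\delta, & |e^{iy}-1-iy+y^2/2|&\le|y|^{2+\delta},\\
 |e^{-z}-1|&\le z^{\delta/2}, & |e^{-z}-1+z|&\le z^{1+\delta/2}.
\end{align*}
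Take $y=tW_j$ and $z=jt^2/2$ with $j\le\tau$, so that $|y|$ and $\sqrt z$ are
at most $|t|R$. The two inequalities on the left show that
\[
 K:=\max_{j\le\tau}|Z_j|\le3|t|^\delta R^\delta .
\]
The two on the right show that $Z_\tau$ is within $2|t|^{2+\delta}R^{2+\delta}$
of $itW_\tau-t^2(W_\tau^2-\tau)/2$, which has mean zero by \eqref{normal}.
Since $\tau\le R^2$, it follows that
\begin{equation}\label{block}
 \bE[\tau K]\le3B|t|^\delta
 \qquad\text{and}\qquad
 |\bE[Z_\tau]|\le2B|t|^{2+\delta}.
\end{equation}

Next we compare $f_n$ with $\rho^n\bE[Z_\tau]$. Considering the cases $n<\tau$
and $n\ge\tau$ separately, we see that
\[
 \big|\rho^{\,n-(n\wedge\tau)}Z_{n\wedge\tau}-\rho^nZ_\tau\big|\le Kv_n,
 \qquad\text{where }
 v_n=\begin{cases}
  2&\text{if }n<\tau,\\
  \rho^{\,n-\tau}(1-\rho^\tau)&\text{if }n\ge\tau .
 \end{cases}
\]
The random sequence $v_n$ is non-increasing, and
$\sum_n v_n=2\tau+\frac{1-\rho^\tau}{1-\rho}\le3\tau$. Therefore $|f_n|$ is
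bounded by the non-increasing sequence
\[
 g_n=\rho^n|\bE[Z_\tau]|+\bE[Kv_n].
\]
Because $|t|\le1$ we have $1-\rho\ge t^2/4$, and so by \eqref{block},
\[
 \|g\|_1\le\frac{|\bE[Z_\tau]|}{1-\rho}+3\,\bE[\tau K]\le17B|t|^\delta .
\]
This proves the first assertion. The second follows too, since
$ng_n\le\|g\|_1$ by monotonicity.
\end{proof}

\subsection{Including the first block}

This step is the conditioning argument of \cite[Section 5.2]{GP}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition on $\mathcal G_1$, and write $m=\tau_1$ and $y=W_{\tau_1}$. If
$m\le n/2$, then
\[
 \P(W_n\le x\sqrt n\mid\mathcal G_1)=\bP(W_{n-m}\le x\sqrt n-y).
\]
By Proposition \ref{pr:bP}, this is within $Cn^{-\delta/2}$ of
$\Phi(\alpha x-\beta)$, where $\alpha=\sqrt{n/(n-m)}\ge1$ and
$\beta=y/\sqrt{n-m}$. Since $\Phi'(z)\le1$ and $|z|\Phi'(z)\le1$ for all $z$,
\[
 |\Phi(\alpha x-\beta)-\Phi(x)|\le(\alpha-1)+|\beta|
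 \le\frac{2m}{n}+\frac{2|y|}{\sqrt n}.
\]
The left side is also at most $1$. Hence
\[
 \big|\P(W_n\le x\sqrt n\mid\mathcal G_1)-\Phi(x)\big|
 \le\frac{C}{n^{\delta/2}}
  +\min\Big\{1,\frac{2\tau_1}{n}\Big\}
  +\min\Big\{1,\frac{2|W_{\tau_1}|}{\sqrt n}\Big\},
\]
and this inequality holds trivially when $\tau_1>n/2$. The two minima are at
most $(2\tau_1/n)^{\delta/2}$ and $(2|W_{\tau_1}|/\sqrt n)^\delta$,
respectively. Taking expectations and using \eqref{moments}, we obtain
\eqref{BE}.
\end{proof}

\section{Discussion: the constant and remaining questions}\label{sec:disc}

\subsection{Dependence of the constant on the law}

It is remarked in \cite{GP} that the constant in \eqref{BE} can be controlled
asymptotically by moments. In our proof $C$ can be chosen, for all $n\ge1$, to
depend only on $\delta$ and on the two expectations in \eqref{moments}. Since
$\bar\tau\le B$, this needs to be checked only for the constants $p,q,c_0,\e$
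in the proof of Proposition \ref{pr:stab}.

Write $Y=W_{\tau_1}$, $\eta=B^{-1/\delta}/6$ and $L=B/\eta$. By
\eqref{normal} and H\"older's inequality,
\[
 1\le\bE[Y^2]\le\bE[|Y|]^{\delta/(1+\delta)}B^{1/(1+\delta)},
\]
so $\bE[Y^+]=\bE[Y^-]\ge3\eta$. Also $\bE[|Y|;\,R>L]\le B/L=\eta$, and
therefore $\bP(Y>\eta,\ R\le L)\ge\eta/L$. On this event $\tau_1\le L^2$, so
some $p\le L^2$ satisfies
\[
 \bP(\tau_1=p,\ \eta<Y\le L)\ge\eta/L^3 .
\]
Choose $q\le L^2$ in the same way for $-Y$. Then $\lambda_{pq}$ gives mass at
least $\frac12(\eta/L^3)^{L^2}$ to each of the intervals $[\eta,L^3]$ and
$[-L^3,-\eta]$. Using $1-\cos z\ge2z^2/\pi^2$ for $|z|\le\pi$ in \eqref{symm},
we may take $\e=L^{-3}$ and $c_0$ depending only on $B$ and $\delta$.

\subsection{Remaining questions}

\begin{enumerate}
\item We have not shown that the conditions \eqref{moments} are necessary in
any sense. Which conditions on the law of a block are equivalent to
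\eqref{BE}?
\item Both parts of Proposition \ref{pr:stab} use the fact that the
regeneration times are integers. Is there an equally short proof in continuous
time, with no regularity assumption on the law of $\tau_1$?
\end{enumerate}

\end{document}
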